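# Dual-Pivot Quicksort with Pivot Sampling on Arbitrary Multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nebel and Wild found the leading term of the expected cost of Yaroslavskiy's Quicksort with pivot sampling, for distinct keys. We analyse the same algorithm on every randomly ordered multiset. For multiplicities $x_i$ with sum $n$, the cost is $\alpha\sum x_i\ln(n/x_i)+\beta\sum x_i\ln x_i+O(n)$, with explicit $\alpha,\beta$. The error is uniform in the multiplicities and has exponential tails. If copies of the pivots are discarded, the second sum disappears, for any number of pivots. This proves the Sedgewick–Bentley conjecture, up to an additive $O(n)$, for all multisets. For distinct keys we also give the linear term and the limit law.

## 1. Previous results and what is new

Fix nonnegative integers $\mathbf t=(t_1,t_2,t_3)$, the sample size $k=t_1+t_2+t_3+2$, and a threshold $w\ge k$. With $H_m$ the $m$th harmonic number, put
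$$\tau_j=\frac{t_j+1}{k+1},\qquad \mathcal H=\sum_j\tau_j\,(H_{k+1}-H_{t_j+1}).$$

**Distinct keys.** The main theorem of Nebel and Wild [NW] says that the expected numbers of comparisons, swaps and Bytecodes are asymptotic to $(a/\mathcal H)\,n\ln n$, with explicit constants $a$. The journal version [NWM] adds scanned elements. Wild's thesis [W1] treats any number of pivots, with error $O(n)$. The exact mean and the limit law are known without sampling [WNN].

**Equal keys.** The sharp results concern *fat-pivot* Quicksort, which discards all copies of a pivot.

- Sedgewick [S] found the exact mean for one pivot without sampling.
- Sedgewick and Bentley [SB] conjectured that median-of-$k$ sampling brings the comparison count arbitrarily close to optimal, on every multiset, as $k$ grows.
- Wild [W2] proved this, with the constant $\ln2/(H_{k+1}-H_{(k+1)/2})$, when every value occurs $\Omega(n^\varepsilon)$ times.
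- For several pivots, only uniformly distributed values had been treated [W1].

Removing the restriction on multiplicities and treating Yaroslavskiy's algorithm are both left open in [W2].

**New results.** Theorem 1 removes the distinctness hypothesis from the main theorem of [NW], without changing the algorithm, and adds a tail bound. Theorem 2 solves both problems from [W2]. Theorem 3 gives the linear term and the limit law of the comparison count for distinct keys, which [NW] lists as future work.

The use of entropy as a potential follows [W2]. The new ingredients are a description of the randomness that survives partitioning with ties, and a charging argument showing that ties cause a total error of only $O(n)$.

## 2. The algorithm and the theorems

We use Algorithms 1 and 2 of [NW]. A call on $m\le w$ keys is a *leaf* and uses Insertionsort. Any other call is *internal*.

An internal call takes its first $t_1+t_2+1$ and last $t_3+1$ cells as the sample, and sorts the sample by Insertionsort. The sample keys of ranks $t_1+1$ and $t_1+t_2+2$ are the pivots $p\le q$. The other $N=m-k$ keys are *ordinary*. Numbering their cells $1,\dots,N$, the call runs:

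```
l := 1; f := 1; g := N
while f ≤ g:
    if X[f] < p:  swap(f,l); l := l+1
    else if X[f] ≥ q:
        while X[g] > q and f < g:  g := g−1
        if X[g] ≥ p:  swap(f,g)
        else:         swap(f,g); swap(f,l); l := l+1
        g := g−1
    f := f+1
```

This produces a left, a middle and a right part. The pivot $p$ and the $t_2$ middle sample keys are then moved past the left part, by swaps that depend only on its size. The pivot $q$ is swapped with the first key of the right part, if there is one.

The three children are sorted recursively. The left and middle children begin with $t_1$ and $t_2$ old sample keys, and the right child ends with $t_3$ old sample keys. Insertionsort skips these already sorted runs.

Let $\kappa$ be the final value of `g`. If the inner loop stops with `f = g` on a key equal to $q$, call that key the *crossing key*. It lies in cell $\kappa+1$. Let $K$ be the set of keys initially in cells $1,\dots,\kappa$, and let $G$ be the set of the other ordinary keys, excluding the crossing key. The loop exchanges the keys $\ge q$ of $K$, from left to right, with the keys $\le q$ of $G$, from right to left.

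The five paths through the loop are counted by:

- $N_1$ and $N_2$, the numbers of keys of $K$ that are $<p$ and in $[p,q)$, respectively;
- $N_3$, $N_4$ and $N_5$, the numbers of keys of $G$ that are $>q$, $<p$ and in $[p,q]$, respectively.

A *cost measure* charges each internal call the toll $T=\sum_jc_jN_j$, and charges every call a further bounded amount. The total is denoted by $C$. The usual measures are:

| measure | $(c_1,\dots,c_5)$ |
|---|---|
| comparisons | $(1,2,1,4,4)$ |
| swaps | $(1,0,0,2,1)$ |
| scanned elements | $(2,1,1,3,2)$ |
| Bytecodes (weights from [NW, Lemma 5.3]) | $(24,15,10,44,36)$ |

Let $D$ have the Dirichlet distribution with parameter $\mathbf t+1$, and define
$$A(z)=(c_1z_1+c_2z_2)(z_1+z_2)+(c_3z_3+c_4z_1+c_5z_2)z_3,$$
$$a=\mathbb EA(D),\qquad \alpha=\frac a{\mathcal H},\qquad \beta=\frac{c_5}{2\ln2}.$$
Since $\mathbb ED_iD_j=(t_i+1)(t_j+1+\delta_{ij})/((k+1)(k+2))$, the constant $a$ is the one in [NW].

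All implied constants below depend only on the parameters of the algorithm and the cost measure. They never depend on the multiset.

**Theorem 1.** Let the input be a uniformly random arrangement of a multiset with multiplicities $x_i\ge1$ and size $n$. Put
$$F=\alpha\sum_i x_i\ln\frac n{x_i}+\beta\sum_i x_i\ln x_i .$$
Then $\mathbb EC=F+O(n)$. Moreover, there is a constant $L$ such that
$$\mathbb P(|C-F|>\lambda n)\le Le^{-\lambda/L}\qquad\text{for all }\lambda>0.$$

The case $x_i\equiv1$ contains the theorem of [NW]. For tertiles-of-five and comparisons, $\alpha\approx1.7043$ and $\beta\approx2.8854$. Since $\beta$ does not depend on $\mathbf t$, the best sampling vector for distinct keys is also best, up to $O(n)$, for every multiset.

Next let $s\ge2$, $\mathbf t\in\mathbb N_0^s$, $k=\sum t_j+s-1$ and $w\ge k-1$. Define $\tau_j$, $\mathcal H$ and $D$ by the same formulas. A *fat-pivot scheme* treats a call of size $m>w$ as follows. It chooses $s-1$ pivots that cut a sorted sample into groups of sizes $t_1,\dots,t_s$. It discards the $R$ keys that equal a pivot, and recurses on the $s$ open intervals. Leaves cost $O(1)$. We require:

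- **(F1)** The sample is a uniformly random $k$-subset of the call's keys.
- **(F2)** The call costs $T+O(1)$, where $T=O(m)$ and $\mathbb ET=am+O(\mathbb ER)$.
- **(F3)** Given $T$ and the children's multisets, the samples and tolls in the children's subtrees are distributed as in independent fresh runs.

**Theorem 2.** Every fat-pivot scheme satisfies both conclusions of Theorem 1 with
$$F=\frac a{\mathcal H}\sum_i x_i\ln\frac n{x_i}.$$
This includes the comparison counts of median-of-$k$ Quicksort and of Yaroslavskiy's algorithm with fat pivots.

Finally, return to the algorithm of [NW] and count all comparisons, including those of Insertionsort. Write $h(z)=-\sum_j z_j\ln z_j$, let $\gamma$ be Euler's constant, and put
$$W_j=\frac{j(j+3)}4-H_j,\qquad a'=1+\tau_2+3\tau_3-(k+2)a+W_k-\sum_{l=1}^3W_{t_l},$$
$$\nu_j=\sum_{l=1}^3\frac{\binom j{t_l}\binom{w-j}{k-1-t_l}}{\binom{w+1}k},\qquad \pi_j=\frac{\sum_{i=0}^j(i+1)\nu_i}{\mathcal H\,(w+2)(j+1)(j+2)}\qquad(0\le j\le w).$$

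**Theorem 3.** For $n$ distinct keys, $\mathbb EC=\alpha n\ln n+\mu n+O(n^{1-\varepsilon})$ for some $\varepsilon>0$, where
$$\mu=\alpha\gamma+\sum_{j=0}^w\pi_j\Bigl(W_j-\alpha(j+1)H_{j+1}+\frac{a'}2\Bigr).$$
Also, $(C-\mathbb EC)/n$ converges in law, with second moments, to the variable $Z$ in (8) below. Its variance is
$$\frac{\operatorname{Var}\bigl(A(D)-\alpha h(D)\bigr)}{1-\sum_j\mathbb ED_j^2}>0.$$

In particular, the scale $n$ in the tail bound of Theorem 1 cannot be reduced.

## 3. The randomness that survives partitioning

With ties, the children are not uniformly ordered. We now describe their distribution.

A child *inherits* its old sample keys. The right child also inherits the crossing key, if there is one. The final swap of $q$ puts the crossing key directly before that child's last $t_3$ cells. Hence **an internal call has all its inherited keys in its sample**. There are at most $k-1$ of them.

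Let $lo$ and $hi$ be the nearest ancestral pivots to the left and right of a call, or $\mp\infty$ if there are none. A key of the call is a *boundary* key if it equals $lo$ or $hi$, and is *interior* otherwise. The *state* $\sigma$ of a call consists of:

- its multiset $Y$ and the values $lo,hi$;
- the positions of its inherited cells;
- the multiset $B$ of its inherited boundary keys.

Write $m$ for the size of $Y$, $y_i$ for its multiplicities, and $b$ for its number of boundary keys.

Regard copies of a value as distinguishable. The law $\mathcal L(\sigma)$ is defined as follows. The inherited cells hold, in sorted order, $B$ together with a uniformly random set of interior keys of the required size. The remaining keys fill the other cells in uniformly random order. The initial call has such a law, with nothing inherited.

**Lemma 1.** Suppose a call has law $\mathcal L(\sigma)$. Given $N_1,\dots,N_5$ and the children's states $\sigma_j$, the children's arrays are independent with laws $\mathcal L(\sigma_j)$.

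Also, given the inherited keys of any descendant and the samples of its ancestors, its non-inherited keys are uniformly ordered.

*Proof.* Given the sample set $S$, the ordinary keys are uniformly ordered. For their initial arrangement put
$$\psi(j)=\#\{\text{keys}\ge q\text{ in cells }1,\dots,j\}-\#\{\text{keys}\le q\text{ in cells }j+1,\dots,N\}.$$
This function increases by 2 at a copy of $q$ and by 1 at any other key. Without a crossing key, $\psi(\kappa)=0$. With one, $\psi(\kappa)=-1$ and $\psi(\kappa+1)=1$.

These conditions determine $\kappa$ and which case occurs. They are unaffected by reordering $K$ or $G$ within their cells. So, given the *record* $(S,K,G,\text{crossing key})$, the orders of $K$ and $G$ are independent and uniform.

The record fixes the two sets of keys that are exchanged. The exchange is therefore a bijection from pairs of orders of $K,G$ to pairs of orders of the resulting sets $K',G'$.

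The swaps involving `l` then permute the sequence $K'$ in a way that depends only on the positions of its keys $<p$. The final moves depend only on the part sizes. Thus, given the record, the non-inherited keys of the three children are in independent uniform orders. Induction gives the second assertion.

Now fix the pivot values. Let $U_1,U_2,U_3$ be the sets of keys in $(lo,p)$, $(p,q)$, $(q,hi)$. These are the children's interior keys, and they are interior in the parent.

Permute keys within each $U_j$, treating the parent's inherited keys as a set. This preserves $\mathcal L(\sigma)$, the pivot values, all comparisons with the pivots, the counts $N_j$ and the children's states. Given the states and counts, the sets $S\cap U_j$ are therefore independent uniform subsets of their prescribed sizes. They are exactly the children's inherited interior keys. ∎

The states thus form a branching Markov process. In Sections 4 and 5 we allow it to start from **any** state of size $n$.

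We need two probability bounds. Interior keys are exchangeable under $\mathcal L(\sigma)$, and at most $k$ are sampled. So if $b\le m/2$, every interior value $i$ satisfies
$$\mathbb P(i\text{ is sampled})=O(y_i/m),\qquad \mathbb P(i\text{ is sampled at least twice})=O(y_i^2/m^2).\tag{1}$$

Furthermore, with $y$ the number of ordinary copies of $q$,
$$\mathbb P(\text{there is a crossing key}\mid S)\le y/N=O(y/m).\tag{2}$$
Indeed, the steps of $\psi$ are a uniform arrangement of $y$ twos and $N-y$ ones. A crossing at cell $j+1$ requires step $j+1$ to be a two, which has probability $y/N$. Given this, the other steps form a uniform arrangement of $y-1$ twos and $N-y$ ones, whose first $j$ terms must sum to $-1-\psi(0)$. For one such arrangement these events are disjoint in $j$. Summing over $j$ proves (2).

## 4. Sums over the recursion tree

**Lemma 2.** For every cell $z$ and every $M>0$, the expected number of calls that contain $z$ and have size in $(M/2,M]$ is $O(1)$.

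*Proof.* Consider a call whose size $m$ exceeds a sufficiently large constant. Call it or a descendant *heavy* if its size exceeds $0.95m$. Each level has at most one heavy call. We show that, with probability at least $4^{-k^2}$, there is no heavy call $k$ levels down.

Call a value *low* if fewer than $m/3$ of the $m$ keys are at most that value. Define *high* symmetrically, and call all other values *central*. More than $m/3$ keys are central, so a heavy call has at least $m/4+k$ central keys.

By the second part of Lemma 1, the following event has probability at least $4^{-k^2}$: all non-inherited sample keys of the heavy calls on levels $0,\dots,k-1$ are central. Assume this event and consider one of these calls.

*Suppose $q$ is central.* At least $m/4$ ordinary keys are $\le q$, and at least $m/4$ are $\ge q$. If $y$ ordinary keys equal $q$, there are at least $(y-1)/2$ exchanges, so $|K|,|G|\ge(y-1)/2$. Also, $|K|$ is at least the number of ordinary keys $<q$, and $|G|$ is at least the number $>q$. Hence
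$$|K|,|G|\ge(m/4-1)/3\ge m/20,$$
and no child is heavy.

*Suppose $q$ is not central and some child is heavy.* Then that child inherits fewer non-central keys than its parent did. Indeed, the pivot $q$ is removed, and the only possible new non-central key is the crossing key, which goes to the right child. If the right child is heavy, then $q$ is low, so the removed pivot $p$ is low too.

At most $k-1$ keys are inherited at the start, so the second case cannot occur $k$ times in succession. This proves the claim.

Along the calls containing $z$, each block of $k$ levels therefore shrinks the size by a factor $0.95$ with conditional probability bounded below. Fourteen such blocks halve the size. Calls of bounded size contribute $O(1)$, since sizes strictly decrease. ∎

Call a call *mixed* if it contains at least two different values. For a nonempty call define
$$\rho=m^{-1/2}\sum_i y_i^{3/2}.$$
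Note that $\rho\ge\sqrt m$ and $\rho\ge\sum_i y_i^2/m$. A subscript $v$ indicates the call.

**Lemma 3.** Let the value $i$ have multiplicity $x$ in the starting call. Summing over the mixed calls $v$ that contain $i$,
$$\text{(a) }\ \mathbb E\sum m_v=O(n),\qquad\text{(b) }\ \mathbb E\sum y_{v,i}=O(\sqrt{xn}).$$
Moreover,
$$\text{(c) }\ \mathbb E\sum_{v\text{ mixed}}\rho_v=O(n),\qquad\text{(d) }\ \mathbb E\sum_v\sqrt{m_v}=O(n),\qquad\text{(e) }\ \mathbb E\sum_v m_v^2=O(n^2).$$

*Proof.* In the sorted output, the copies of $i$ occupy an interval of cells. A mixed call containing $i$ meets this interval and its complement. It therefore contains one of the interval's two end cells.

Apply Lemma 2 to these two cells and sum over dyadic ranges of sizes. This gives (a). It also gives (b), because $y_{v,i}\le\sqrt{xm_v}$.

The contribution of $i$ to $\rho_v$ is at most $\min(m_v,\,x^{3/2}m_v^{-1/2})$, whose dyadic sum is $O(x)$. Summing over $i$ gives (c).

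For (d) and (e), write $\sum_v m_v^r=\sum_z\sum_{v\ni z}m_v^{r-1}$ and apply Lemma 2 to each cell. ∎

**Lemma 4.** We have
$$\mathbb E\sum_{v\text{ mixed}}b_v=O(n)\qquad\text{and}\qquad\mathbb E\sum_{v\text{ mixed}}m_v\mathbf 1_{\{B_v\ne\emptyset\}}=O(n).$$

*Proof.* The at most two boundary values of the starting call contribute $O(n)$ to either sum, by Lemma 3(a). We charge all other contributions to ancestors. Ancestors of mixed calls are mixed.

*First sum.* Let $i$ be any other boundary value of a mixed call $u$. Then $i$ was both interior and a pivot value at some ancestor $v$. Charge $y_{u,i}$ to $(v,i)$. Given the states of the children of $v$, Lemma 3(b) bounds the expected total charge to $(v,i)$ by $O(\sqrt{y_{v,i}m_v})$.

If $b_v\le m_v/2$, then by (1) the expected charge to $v$, given its state, is
$$O\Bigl(\sum_i\frac{y_{v,i}}{m_v}\sqrt{y_{v,i}m_v}\Bigr)=O(\rho_v).$$
If $b_v>m_v/2$, some multiplicity exceeds $m_v/4$, so $\rho_v\ge m_v/8$. The expected charge for the two pivots is then $O(m_v)=O(\rho_v)$. Lemma 3(c) proves the first bound.

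*Second sum.* Say that $v$ *marks* $i$ if $i\notin B_v$ but $i\in B_{v'}$ for some child $v'$. If $i\in B_u$ is not a boundary value of the starting call, some ancestor $v$ marked it. Charge $m_u$ to $(v,i)$. By Lemma 3(a), each mark receives conditional expected charge $O(m_v)$.

It remains to count the marks made by one call.

- A boundary value can be marked only if it occurs in a non-inherited sample cell. This gives $O(b/m)$ marks in expectation.
- An interior value can be marked only if it is a pivot value that is sampled twice or is the value of a crossing key. If $b\le m/2$, then (1) and (2) give $O(\sum_i y_i^2/m^2)$ such marks in expectation. Otherwise there are at most $2=O(b/m)$.

The expected charge to $v$ is therefore $O(b_v+\rho_v)$. Now use the first bound and Lemma 3(c). ∎

## 5. Proof of Theorem 1

### A uniform sample

This subsection holds for every $s\ge2$. Break ties in $Y$ by fixed labels, and choose the pivots from a uniform $k$-subset. Let $\tilde J_1,\dots,\tilde J_s$ count the keys before, between and after the pivots in the tie-broken order. Let $R$ count the keys whose value equals that of a pivot.

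As in [NW, §5.2], $\tilde J=\mathbf t+I$, where $I$ is multinomial with parameters $(m-k,D)$ given $D$. Equivalently, $u=\tilde J+1$ is a Pólya urn started at $\mathbf t+1$ and observed when its total $U$ equals $m+1$.

Since $(j+1)H_{j+1}-jH_j=H_j+1$, one draw increases $\Phi=UH_U-\sum_l u_lH_{u_l}$ by $\Phi/U$ in expectation. Hence $\Phi/U$ is a martingale, and
$$(m+1)H_{m+1}-\mathbb E\sum_l(\tilde J_l+1)H_{\tilde J_l+1}=(m+1)\mathcal H.\tag{3}$$

**Lemma 5.** We have $\mathbb ER\le\mathbb E\sqrt{mR}\le k\rho$. If $J_l\in[0,m]$ and $J_l=\tilde J_l+O(R)$ for all $l$, then
$$\mathbb E[m\,h(J/m)]=\mathcal Hm+O(\rho).$$

*Proof.* The value $i$ is sampled with probability at most $ky_i/m$. Hence $\mathbb E\sqrt R\le\sum_i(ky_i/m)\sqrt{y_i}$, which gives the first claim.

Substitute $(j+1)H_{j+1}=j\ln j+\gamma(j+1)+O(\ln(j+2))$ into (3). This gives $\mathbb E[m\,h(\tilde J/m)]=\mathcal Hm+O(\ln(m+2))$. The function $z\ln z$ is Hölder continuous with exponent $1/2$ on $[0,1]$. So replacing $\tilde J$ by $J$ changes $m\,h$ by $O(\sqrt{mR})$. ∎

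### One step

Return to the algorithm of Section 2. Put $\varphi(x)=x\ln x$ and
$$F(Y)=\alpha\varphi(m)+(\beta-\alpha)\sum_i\varphi(y_i).$$
For the input multiset, this is the $F$ of Theorem 1. For an internal call whose children have multisets $Y_j$ and sizes $J_j$, put
$$\Delta=T-F(Y)+\sum_jF(Y_j).$$

**Lemma 6.** Always $\Delta=O(m)$, and
$$\mathbb E[\Delta\mid\sigma]=O\bigl(\rho+b+m\mathbf 1_{\{B\ne\emptyset\}}\bigr).$$
If the call is not mixed, then $\Delta=O(\ln m)$.

*Proof.* Only copies of pivot values can be separated from each other. They are divided into at most five groups: three children and two single pivots. Dividing $y$ into five parts lowers $\sum\varphi$ by an amount in $[0,y\ln5]$. Therefore
$$\Delta=T-\alpha m\,h(J/m)+O(R+\ln m).\tag{4}$$
This proves $\Delta=O(m)$, which also settles the case $B\ne\emptyset$.

Suppose $B=\emptyset$. Then $\mathcal L(\sigma)$ arises from a uniform arrangement by conditioning the inherited cells to hold interior keys, and sorting those cells. The sorting does not affect $\Delta$. The conditioning event fails with probability at most $kb/m$, so conditioning changes $\mathbb E\Delta$ by $O(b)$. It thus suffices to prove $\mathbb E\Delta=O(\rho)$ for a uniform arrangement.

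In the tie-broken order there are $I_1$ small, $I_2$ medium and $I_3$ large ordinary keys, and $\kappa=I_1+I_2+O(R)$. Up to errors $O(R)$:

- $N_1,N_2$ count the small and medium keys in the first $I_1+I_2$ ordinary cells;
- $N_3,N_4,N_5$ count the large, small and medium keys in the last $I_3$ ordinary cells.

Taking hypergeometric means, and then multinomial second moments, gives
$$\mathbb E[T\mid S]=N A(I/N)+O(R),\qquad \mathbb E[NA(I/N)]=(N-1)a+\sum_{j=1}^3c_j\tau_j.\tag{5}$$
By (4), (5) and Lemma 5,
$$\mathbb E\Delta=am-\alpha\mathcal Hm+O(\rho)=O(\rho).$$

Finally, suppose all keys are equal. Then $T=c_5\lfloor N/2\rfloor$, and the children have sizes $t_1$, $t_2+\lfloor N/2\rfloor$ and $t_3+\lceil N/2\rceil$. Hence $\Delta=c_5m/2-\beta m\ln2+O(\ln m)=O(\ln m)$. ∎

### The mean

Each internal call removes two keys, so there are $O(n)$ calls. Thus $C^\circ=\sum_vT_v$ differs from $C$ by $O(n)$ deterministically. Leaves have $F=O(1)$, so telescoping gives
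$$C^\circ=F+\sum_{v\text{ internal}}\Delta_v+O(n).$$
By Lemmas 6, 3(c) and 4, the mixed calls contribute $O(n)$ to the expected sum. By Lemmas 6 and 3(d), so do the other calls. Hence the expectation $e(\sigma)$ of $C^\circ$ satisfies, for every starting state,
$$e(\sigma)=F(Y)+O(m).\tag{6}$$

### The tails

We use a martingale on the recursion tree, in the spirit of [MH]. Expand the internal calls one at a time. Then $C^\circ-\mathbb EC^\circ$ is the sum of the martingale differences
$$\xi_v=T_v+\sum_{v'\text{ child of }v}e(\sigma_{v'})-e(\sigma_v).$$
By (6) and Lemma 6, $|\xi_v|\le\Lambda m_v$ for a constant $\Lambda$.

Let $V=\sum_{v\text{ internal}}m_v^2$. At any time the pending calls have total size at most $n$. By Lemma 3(e), after enlarging $\Lambda$, the rest of $V$ has conditional expectation at most $\Lambda n^2$. One step adds at most $n^2$. Repeated use of Markov's inequality gives
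$$\mathbb P\bigl(V>j(2\Lambda+1)n^2\bigr)\le2^{-j}\qquad(j=0,1,\dots).$$

By Hoeffding's lemma, $\exp\bigl(\theta\sum\xi_v-\tfrac12\theta^2\Lambda^2\sum m_v^2\bigr)$, with sums over the expanded calls, is a supermartingale. Taking $\theta=\pm1/(\Lambda^2n)$ gives
$$\mathbb P\bigl(|C^\circ-\mathbb EC^\circ|>\lambda n,\ V\le\lambda n^2\bigr)\le2e^{-\lambda/(2\Lambda^2)}.$$
These two bounds and (6) prove Theorem 1. ∎

## 6. Fat pivots

**Proof of Theorem 2.** Take $\alpha=a/\mathcal H$ and $\beta=0$. The state of a call is now just its multiset.

For large $m$, all sample keys are central with probability at least $4^{-k}$. Every child then has at most $2m/3$ keys. So Lemma 2 holds, and with it Lemma 3(e). A call containing a value contains all its copies. The proof of Lemma 3(c) therefore gives $\mathbb E\sum_v\rho_v=O(n)$, summed over **all** nonempty calls.

We have the exact identity
$$F(Y)-\sum_jF(Y_j)=\alpha m\,h(J/m)+\alpha\sum_{i\text{ pivot value}}y_i\ln\frac m{y_i}.$$
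The last sum is $O(\sqrt{mR})$, because $\ln x\le\sqrt x$. By (F1), (F2) and Lemma 5, $\Delta=O(m)$ and $\mathbb E\Delta=O(\rho)$. By (F3), the telescoping and martingale arguments of Section 5 apply unchanged.

It remains to check the two examples.

*Median-of-$k$ Quicksort.* The version in [W2] samples the first $k$ keys and partitions stably. It has $T=m$. Permuting the keys within either child changes neither the pivot nor the toll, so (F1)–(F3) hold.

*Yaroslavskiy's algorithm with fat pivots.* Use three-way comparisons, and after each step delete the copies of the pivots, keeping the order of the other keys. The loop has already compared each ordinary copy with its pivot value, so only $O(1)$ further comparisons are needed. By Lemma 1, each child then has a law $\mathcal L(\sigma)$ with $b=0$. Its sample and ordinary keys are distributed as in a uniform arrangement, which gives (F1) and (F3). Equation (5) gives (F2). ∎

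**Corollary 4 (Sedgewick–Bentley conjecture).** Let $\eta=\sum_i(x_i/n)\log_2(n/x_i)$. For every odd $k$ and every multiset, fat-pivot median-of-$k$ Quicksort uses on average
$$\frac{\ln2}{H_{k+1}-H_{(k+1)/2}}\;n\eta+O(n)$$
comparisons. Consequently, for each $\varepsilon>0$ there is a $k$ for which this is at most $(1+\varepsilon)\,\mathrm{OPT}+O(n)$ on every multiset. Here $\mathrm{OPT}$ is the least average number of three-way comparisons that sorts that multiset.

*Proof.* The formula is Theorem 2, and its coefficient tends to 1 as $k\to\infty$.

For the lower bound we use a standard decision-tree argument; compare [MS]. An algorithm without redundant comparisons sees fewer than $n$ outcomes "=". Different arrangements of the multiset reach different leaves. Give the outcome "=" weight $\delta=1/(2+\eta)$, and each other outcome weight $(1-\delta)/2$. Gibbs' inequality yields
$$n\eta-n\log_2e\le\log_2\frac{n!}{\prod_i x_i!}\le(1+2\delta)\,\mathrm{OPT}+n\log_2(2+\eta).$$
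Hence $\mathrm{OPT}\ge n\eta-n\log_2(2+\eta)-O(n)$, which implies the claim. ∎

**The error term in Theorem 2 is optimal.** For $k=1$, $w=0$ and $T=m$, the mean is $n+2\sum_{i<j}x_ix_j/(x_i+\dots+x_j)$; see [S]. The profiles $(x,x,2x)$ and $(x,2x,x)$ give means that differ by $x/6$. So no function of the unordered multiplicities achieves error $o(n)$.

**Independent keys.** Suppose the keys are drawn independently with probabilities $\omega_i$, which may depend on $n$. Put $\eta_n=\sum_i\omega_i\ln\min(n,1/\omega_i)$. Then
$$\mathbb EC=\alpha n\eta_n+\beta n(\ln n-\eta_n)+O(n),$$
with $\beta=0$ for fat pivots.

To see this, condition on the multiplicities and use $\mathbb E\varphi(x_i)=n\omega_i\,\mathbb E\ln(1+X)$, where $X\sim\mathrm{Bin}(n-1,\omega_i)$. Since $\mathbb E(1+X)^{-1}\le1/(n\omega_i)$, Jensen's inequality places $\mathbb E\ln(1+X)$ between $\ln\max(1,n\omega_i)$ and $\ln(1+n\omega_i)$. These differ by at most $\ln2$.

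## 7. Proof of Theorem 3

The methods here are classical: fringe analysis [PM] for the mean, and an $L^2$ argument in the spirit of Rösler [R] for the limit.

**The recurrence.** With distinct keys, (5) has no error term. The loop makes $T$ comparisons, plus three more if ordinary cell $\kappa+1$ exists and initially holds a large key. This has probability $\tau_3$ [NW, Lemmas 5.1 and 6.1].

Insertionsort uses $W_j$ comparisons on average for $j$ keys. Skipping a sorted run of length $t_l$ saves $W_{t_l}$ on average, and we credit this saving to the parent. The means $\bar C_m$ therefore satisfy
$$\bar C_m=a(m+1)+a'+\mathbb E\sum_l\bar C_{J_l}\quad(m>w),\qquad \bar C_m=W_m\quad(m\le w).$$
By (3), $d_m=\bar C_m-\alpha(m+1)H_{m+1}+a'/2$ satisfies $d_m=\mathbb E\sum_ld_{J_l}$ for $m>w$. Hence
$$d_n=\sum_{j=0}^w\ell_j(n)\,d_j,\tag{7}$$
where $\ell_j(n)$ is the expected number of leaves of size $j$.

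**Counting leaves.** A tree with the same law is obtained by inserting random keys one at a time. A leaf splits when it reaches $w+1$ keys, using its first $k$ arrivals as the sample. A leaf of size $j$ receives the next key with probability $(j+1)/(n+1)$. A split creates on average $\nu_j$ leaves of size $j$.

So the probability vector $g_j(n)=(j+1)\ell_j(n)/(n+1)$ satisfies
$$g(n+1)=g(n)+\frac{g(n)Q}{n+2},\qquad (gQ)_j=(j+1)g_{j-1}-(j+2)g_j+(j+1)\nu_jg_w,$$
with $g_{-1}=0$.

Since $\sum_j(j+1)\nu_j=w+2$, the matrix $Q$ is a Markov generator. State $w$ is reachable from every state. So $0$ is a simple eigenvalue, and all other eigenvalues have negative real part. In a suitable norm on vectors with sum zero, step $n$ thus contracts by a factor $1-\varepsilon/(n+2)$ for large $n$, with some $\varepsilon\in(0,1)$. It follows that $g(n)=g^*+O(n^{-\varepsilon})$, where $g^*Q=0$.

The stationary equations give $(j+2)g_j^*=g_w^*\sum_{i\le j}(i+1)\nu_i$. Using (3) with $m=w+1$,
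$$1=\sum_jg_j^*=g_w^*\sum_i(i+1)\nu_i(H_{w+2}-H_{i+1})=g_w^*(w+2)\mathcal H.$$
Thus $\ell_j(n)=\pi_jn+O(n^{1-\varepsilon})$. Substitution into (7) proves the expansion.

As a check, $\mathbf t=\mathbf 0$ and $w=2$ give $\mu=\frac{19}{10}\gamma-\frac{711}{200}$, in agreement with [WNN].

**The limit law.** Attach independent copies $D^v$ of $D$ to the nodes of the infinite ternary tree. Put $P_\emptyset=1$ and $P_{vj}=P_vD_j^v$, and define
$$Z=\sum_vP_v\bigl(A(D^v)-\alpha h(D^v)\bigr).\tag{8}$$
Letting $m\to\infty$ in (3) gives $\mathbb Eh(D)=\mathcal H$, so the summands are centred and orthogonal. Since $\vartheta=\sum_j\mathbb ED_j^2<1$, the series converges in $L^2$ and has the stated variance. The variance is positive because $\alpha>0$ and $h$ is not a polynomial.

For distinct keys, the children are independent given their sizes and the exact cost of the parent [NW, §5.1 and Appendix B]. So we may form the martingale differences $\xi_v$ of Section 5 from the exact comparison counts, now including leaves. By the expansion just proved,
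$$\xi_v=T_v-\alpha m_v\,h(J/m_v)+o(m_v)\qquad(m_v\to\infty),$$
where $J$ is the vector of child sizes of $v$. Always $\xi_v=O(m_v+1)$.

The multinomial and hypergeometric laws of large numbers give $(J/m,T/m)\to(D,A(D))$ in law. Hence, for fixed $d$, the bounded variable $n^{-1}\sum_{|v|<d}\xi_v$ converges in law to the corresponding partial sum of (8).

The urn satisfies $\mathbb E\sum_l(J_l+1)(J_l+2)=\vartheta(m+1)(m+2)$. By orthogonality, the remainder $n^{-1}\sum_{|v|\ge d}\xi_v$ therefore has second moment $O(\vartheta^d)$, uniformly in $n$. Letting $d\to\infty$ proves convergence in law and of second moments. ∎
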